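\documentclass[11pt,fleqn]{amsart}
\usepackage{amssymb}
\usepackage{esint}
\usepackage{hyperref}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\T{{\mathbb T}}
\newcommand\Sp{{\mathbb S}}
\newcommand\EE{{\mathcal E}}
\newcommand\LL{{\mathcal L}}
\newcommand\one{{\mathbf 1}}
\newcommand\eps{\varepsilon}
\newcommand\jv{\langle v\rangle}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}

\title[The Boltzmann equation with a critical density cut-off]{Global solutions and exponential convergence to equilibrium for the inhomogeneous Boltzmann equation with a critical density cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study large solutions of the Boltzmann equation for hard spheres on the three-dimensional torus, when the diameter of the particles is not allowed to exceed a fixed multiple of their mean distance. The equation is the usual one below a threshold density, which is arbitrary. Above it, the cross section decays like $\rho^{-2/3}$, the exponent for which the problem is mass-critical. We prove that every continuous initial datum lying below some Maxwellian generates a unique global solution, and that this solution converges exponentially fast to equilibrium in all polynomially weighted $L^\infty$ norms. No smallness, symmetry, lower bound or a priori estimate is assumed. The proof rests on two new bounds which are uniform in time: a Morrey estimate in the velocity variable and a pointwise estimate at large velocities.
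\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The model}
For a spatially homogeneous gas with hard potentials, exponential relaxation is known for data of any size. When the gas depends on three space variables, the corresponding theorems assume either that the datum is in a perturbative regime or that the solution obeys bounds which are uniform in time. Our purpose is to prove such bounds for arbitrary large data, for hard spheres whose cross section is reduced at high density.

The unknown is a density $f=f(t,x,v)\ge0$, with $x\in\T^3=\R^3/\Z^3$ and $v\in\R^3$, which solves
\begin{equation}\label{eq:B}
\partial_tf+v\cdot\nabla_xf=a(\rho)\,Q(f,f),\qquad \rho(t,x)=\int_{\R^3}f\,dv .
\end{equation}
Here $Q(f,g)=Q^+(f,g)-g\,Lf$ is the hard sphere operator:
\[
Q^+(f,g)(v)=\frac1{4\pi}\int_{\R^3\times\Sp^2}|v-v_*|\,f(v_*')\,g(v')\,d\sigma\,dv_*,
\qquad Lf(v)=\int_{\R^3}|v-z|\,f(z)\,dz,
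\]
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\,\sigma,\qquad v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\,\sigma .
\]
The gain term $Q^+$ is symmetric in its two arguments. The total cross section $a$ is a locally Lipschitz function on $[0,\infty)$ such that, for some $\Lambda\ge1$,
\begin{equation}\label{eq:a}
\Lambda^{-1}(1+\rho)^{-2/3}\le a(\rho)\le\Lambda\,(1+\rho)^{-2/3}.
\end{equation}

The example to keep in mind is
\begin{equation}\label{eq:example}
a(\rho)=a_0\min\big\{1,(\rho_*/\rho)^{2/3}\big\},
\end{equation}
with arbitrary $a_0,\rho_*>0$. It is obtained by replacing the diameter $d$ of the spheres by $\min\{d,c\rho^{-1/3}\}$. A description by binary collisions presupposes that the range of the interaction is smaller than the distance between neighbors, and limiting the range in this way is a classical device for long-range forces \cite{Cha,CW}. With \eqref{eq:example}, equation \eqref{eq:B} is exactly the Boltzmann equation wherever $\rho\le\rho_*$.

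The collision frequency $a(\rho)Lf$ is unbounded both in the velocity and in the density. The exponent $2/3$ is critical: on $\R^3$, the equation with $a=\rho^{-2/3}$ is invariant under all the mass-preserving scalings
\[
f\mapsto(\ell w)^{-3}f(wt/\ell,\,x/\ell,\,v/w),\qquad \ell,w>0.
\]
For any smaller exponent, collisions dominate transport when $\ell\to0$.

Since $a(\rho)$ does not depend on $v$, the local conservation laws, the $H$ theorem and the equilibria are those of the Boltzmann equation. A Galilean transformation and a change of units, which preserve the class \eqref{eq:a}, reduce any nonzero datum to one with
\begin{equation}\label{eq:norm}
\int_{\T^3\times\R^3}f_0\,(1,v,|v|^2)\,dx\,dv=(1,0,3).
\end{equation}
We write $\mu_\theta(v)=(2\pi\theta)^{-3/2}e^{-|v|^2/2\theta}$. The expected limit is $\mu=\mu_1$.

\subsection{Function spaces and notations}
We set $\jv=(1+|v|^2)^{1/2}$ and $\|g\|_{L^\infty_q}=\sup\jv^q|g|$. The supremum is over $v$, and also over $x$ if $g$ depends on $x$. For a function of $v$ we use the Lorentz $L^{3/2,1}$ norm
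\[
\|g\|_*=\int_0^\infty\big|\{|g|>\tau\}\big|^{2/3}\,d\tau .
\]
The ball of radius $R$ centered at the origin is $B_R$, and $\fint$ denotes an average. We write $X\lesssim Y$ for $X\le CY$, where $C$ may depend on $a$ and $f_0$. Any further dependence is shown by a subscript.

\subsection{Main results and known results}

\subsubsection{Convergence to equilibrium}
Our main result is the following.

\begin{theo}\label{th:main}
Assume \eqref{eq:a}. Let $f_0$ be a continuous function on $\T^3\times\R^3$ satisfying \eqref{eq:norm} and
\begin{equation}\label{eq:datum}
0\le f_0(x,v)\le A_0\,e^{-c_0\jv^2}
\end{equation}
for some $A_0,c_0>0$. Then \eqref{eq:B} has a unique global solution with datum $f_0$, in the sense of Definition~\ref{def:sol}. For every $q\ge0$ and every $\lambda<\lambda_0$ there is $C$ such that
\[
\forall\,t\ge0,\qquad\|f(t)-\mu\|_{L^\infty_q}\le C\,e^{-\lambda t}.
\]
Here $\lambda_0>0$ is the rate of the linearized equation in Theorem~\ref{th:linear}, and does not depend on $f_0$.
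\end{theo}

\begin{defin}\label{def:sol}
A solution on $[0,T)$ is a continuous function $f\ge0$ on $[0,T)\times\T^3\times\R^3$ which satisfies \eqref{eq:B} along every line $t\mapsto(t,x+tv,v)$, and such that $\sup_{t\le T'}\|f(t)\|_{L^\infty_q}<\infty$ for all $q$ and all $T'<T$.
\end{defin}

In the homogeneous case, exponential convergence with a constructive rate is due to Mouhot \cite{Mou} for hard potentials with angular cut-off, and to Tristani \cite{Tri} without cut-off. Both proofs use a nonlinear argument to reach a neighborhood of the equilibrium, and then a linear estimate in a space with polynomial weight. They rely on uniform bounds which the homogeneous theory provides.

In the inhomogeneous case such bounds are the missing ingredient. Assuming them, Desvillettes and Villani \cite{DV} proved convergence faster than any power of $t$, and Gualdani, Mischler and Mouhot \cite{GMM} obtained the exponential rate for hard spheres. The assumptions were reduced to pointwise bounds on the hydrodynamic fields by Imbert and Silvestre \cite{IS} without cut-off. With cut-off, they were reduced to a weighted $L^1_vL^\infty_x$ bound by He, Jiang, Kim, Lee and Park \cite{HJKLP}. Unconditional exponential convergence is known near the equilibrium \cite{Uka,GMM}, near homogeneous states \cite{AEP,GMM}, and for data of large amplitude which are close to the equilibrium in integral norms \cite{DHWY}.

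For general large data one has the renormalized solutions of DiPerna and Lions \cite{DL}. They are limits of solutions with $a(\rho)=(1+\delta\rho)^{-1}$ and a bounded kernel, a case in which the collision frequency is bounded and global existence is elementary. Large strong solutions are also known for fermions \cite{Dol}, where $f\le1$ is built into the equation, and for delocalized collisions \cite{Ark}. The work closest in spirit to ours is that of Biryuk, Craig and Panferov \cite{BCP}. They treat one space dimension with a truncated kernel, and use the entropy to close a critical dispersive estimate. In the other direction, smooth solutions can blow up when $a\equiv1$ and the kernel is $|v-v_*|^\gamma$ with $\sqrt3<\gamma\le2$ \cite{JSWZZ}.

To our knowledge, Theorem~\ref{th:main} is the first result of global well-posedness and exponential relaxation for arbitrary large data in three space dimensions, for a Boltzmann equation with local collisions, classical statistics and the untruncated hard sphere velocity kernel. It does not settle the case $a\equiv1$, and it does not cover kernels without angular cut-off. The constant $C$ is not explicit, because Lemma~\ref{lem:limit} uses compactness.

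\subsubsection{The a priori estimates}
In the next two statements, $f$ is the solution with the datum of Theorem~\ref{th:main}, and $[0,T^*)$ is its maximal interval of existence. We fix
\begin{equation}\label{eq:param}
p=1001,\qquad\eps=\frac1{p-1}=10^{-3},\qquad\beta=\frac{2-\eps}3,\qquad\alpha=\frac1{72p}.
\end{equation}

\begin{theo}\label{th:morrey}
There is $N_0$ such that, for all $t<T^*$, all $x\in\T^3$ and every ball $B\subset\R^3$ of radius $\ell>0$,
\[
\Big(\fint_Bf(t,x,v)^p\,dv\Big)^{1/p}\le N_0\,\ell^{-\alpha}.
\]
\end{theo}

\begin{theo}\label{th:bound}
We have $T^*=\infty$, and $\sup_{t\ge0}\|f(t)\|_{L^\infty_q}<\infty$ for every $q$.
\end{theo}

Both proofs use the following consequence of \eqref{eq:a}. A particle crossing a cloud of mass $m$ and size $\ell$ collides with probability about $\rho^{1/3}\ell=m^{1/3}$, however concentrated the cloud is. By the entropy and energy bounds, the particles for which $f$ or $|v|$ is large have small mass. They are therefore almost transparent along most lines.

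For Theorem~\ref{th:morrey}, we sort the collisions which feed a ball of velocities by their relative speed. Those much faster than the radius of the ball are absorbed by the loss term, and the others are controlled by transparency. For Theorem~\ref{th:bound}, we use a polynomial barrier whose exponent grows like the logarithm of the speed at which it starts. We first show that every fast particle meets slow ones. We then improve the barrier outside smaller and smaller sets of velocities, and finally everywhere.

\subsubsection{The linearized equation}
Let $\LL h=Q(\mu,h)+Q(h,\mu)$, and let $S(t)$ be the semigroup of $-v\cdot\nabla_x+a(1)\LL$. The last step of the proof uses the following case of \cite[Theorem~4.2]{GMM}. The positive constant in front of the kernel only affects the constants in the conclusion.

\begin{theo}[Gualdani, Mischler, Mouhot]\label{th:linear}
There are $C,\lambda_0>0$ such that $\|S(t)h\|_{L^\infty_6}\le Ce^{-\lambda_0t}\|h\|_{L^\infty_6}$ for all $t\ge0$ and all $h$ with $\int h\,(1,v,|v|^2)\,dx\,dv=0$.
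\end{theo}

\section{The collision operator and the local theory}

\subsection{Estimates on the gain term}
We use Carleman's representation \cite{Car}: for nonnegative Borel functions,
\begin{equation}\label{eq:carleman}
Q^+(f,g)(v)=\frac1\pi\int_{\R^3}\frac{f(z)}{|z-v|}\int_{v+(z-v)^\perp}g(y)\,dy\,dz .
\end{equation}
We also use Busemann's intersection inequality (\cite{Bus}, and \cite{Gar} for Borel sets):
\begin{equation}\label{eq:busemann}
\int_{\Sp^2}\operatorname{area}(A\cap\omega^\perp)^3\,d\omega\le C|A|^2,\qquad A\subset\R^3 .
\end{equation}
Lebesgue estimates related to point (i) below can be found in \cite{ACG}. Point (iv) is a form of the compactness of the gain term discovered by Lions \cite{Lio}.

\begin{lem}\label{lem:gain}
The following holds for nonnegative functions and every $v\in\R^3$.
\begin{enumerate}
\item[(i)] $Q^+(f,g)(v)\lesssim\|f\|_*\|g\|_*$.
\item[(ii)] If $g\le M$, then $\|g\|_*^2\lesssim M\,Lg(v)$. If $g\le M\one_A$, then $\|g\|_*^2\le M|A|^{1/3}\|g\|_{L^1}$.
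\item[(iii)] $\|g\|_*\lesssim\|g\|_{L^1}^\beta\|g\|_{L^p}^{1-\beta}$.
\item[(iv)] If the $g_n$ are supported in a fixed ball and $g_n\rightharpoonup g$ in $L^2$, then $Q^+(g_n,g_n)\to Q^+(g,g)$ locally uniformly.
\end{enumerate}
\end{lem}

\begin{proof}
Set $\tilde f(\omega)=\int_0^\infty f(v+r\omega)\,r\,dr$. In polar coordinates, \eqref{eq:carleman} reads
\begin{equation}\label{eq:funk}
Q^+(f,g)(v)=\frac1\pi\int_{\Sp^2}\tilde f(\omega)\Big(\int_{v+\omega^\perp}g\Big)d\omega=\frac1\pi\langle\tilde f,\mathcal F\tilde g\rangle_{L^2(\Sp^2)},
\end{equation}
where $\mathcal F$ is integration over great circles.

For (i), the layer cake formula reduces the claim to $f=\one_A$, $g=\one_{A'}$. In this case $\tilde f(\omega)^{3/2}\lesssim\int_0^\infty f(v+r\omega)r^2dr$, so that $\|\tilde f\|_{L^{3/2}}\lesssim|A|^{2/3}$. H\"older's inequality and \eqref{eq:busemann} conclude.

For (ii), the Cauchy--Schwarz inequality gives $\|g\|_*^2\le M\int_0^M|\{g>\tau\}|^{4/3}d\tau$. The second bound follows at once. The first follows because $|A|^{4/3}\lesssim\int_A|v-z|\,dz$ for every set $A$.

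For (iii), we integrate the bound $|\{g>\tau\}|\le\min\{\tau^{-1}\|g\|_{L^1},\tau^{-p}\|g\|_{L^p}^p\}$ raised to the power $2/3$. Note that $\beta+(1-\beta)/p=2/3$.

For (iv), let $v_n\to v$. Then $g_n(v_n+\cdot)\rightharpoonup g(v+\cdot)$ in $L^2$, so the corresponding functions $\tilde g_n$ converge weakly to $\tilde g$ in $L^2(\Sp^2)$. The eigenvalues of $\mathcal F$ are $2\pi P_k(0)$, with $P_k$ the Legendre polynomials, and they tend to $0$. Thus $\mathcal F$ is compact, and we may pass to the limit in \eqref{eq:funk}.
\end{proof}

The next computation goes back to Carleman. For given $v\neq0$ and $q\ge4$, we split any function into a slow part and a remainder:
\begin{equation}\label{eq:split}
g_s=g\,\one_{|z|\le|v|/\sqrt q},\qquad g_r=g-g_s .
\end{equation}

\begin{lem}\label{lem:slow}
Let $q\ge4$, $V=|v|>0$ and $g\ge0$.
\begin{enumerate}
\item[(i)] If $g$ is supported in $\{|z|\le V/2\}$, then $Q^+(g,\psi)(v)$ only involves the values of $\psi$ on $\{|y|>V/2\}$, and
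\[
Q^+(g,|\cdot|^{-q})(v)\le2^q\,V^{-q}Lg(v),\qquad Q^+(g_s,|\cdot|^{-q})(v)\le\frac{32}q\,V^{-q}Lg(v).
\]
\item[(ii)] If $g(y)\le M|y|^{-q}$ for $|y|>V/2$, then $Q^+(g,g)(v)\lesssim2^qMV^{-q}Lg(v)$, with a constant independent of $q$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $|z|\le V/2$. The vectors $v$ and $z$ have the same projection on $(z-v)^\perp$. Hence the plane in \eqref{eq:carleman} is at distance $d\ge(V^2-|z|^2)^{1/2}>V/2$ from the origin. The integral of $|y|^{-q}$ over this plane is $2\pi d^{2-q}/(q-2)$. Since $|v-z|\ge V/2$,
\[
Q^+(g,|\cdot|^{-q})(v)\le\frac{8V^{-q}}{q-2}\int\Big(1-\frac{|z|^2}{V^2}\Big)^{1-q/2}|v-z|\,g(z)\,dz .
\]
This gives (i), because $(1-1/q)^{1-q/2}\le2$.

For (ii), write $g=g_1+g_2$ with $g_1=g\one_{|z|\le V/2}$. Then $Q^+(g_1,g_1)(v)=0$, and $Q^+(g_1,g_2)$ is bounded by (i). Since $g_2\le2^qMV^{-q}$, the term $Q^+(g_2,g_2)$ is bounded by Lemma~\ref{lem:gain}\,(i) and (ii).
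\end{proof}

We deduce that, for $q\ge256$ and $f,g\ge0$,
\begin{align}
\jv^qQ^+(f,f)&\le\|f\|_{L^\infty_q}\Big(\tfrac12Lf+C_q\|f\|_{L^\infty_5}\Big),\label{eq:tame}\\
\jv^qQ^+(f,g)&\le\|g\|_{L^\infty_q}\Big(\tfrac14Lf+C_q\|f\|_{L^\infty_{q+5}}\Big).\label{eq:tame2}
\end{align}
For $V\le\sqrt q$, both follow from Lemma~\ref{lem:gain}\,(i). For $V\ge\sqrt q$, we have $\jv^q\le2V^q$ and
\begin{equation}\label{eq:decomp}
Q^+(f,f)(v)=2Q^+(f_s,f_r)(v)+Q^+(f_r,f_r)(v),\qquad Lf_r(v)\le(1+\sqrt q)\int|z|f_r\,dz .
\end{equation}
Lemma~\ref{lem:slow} then gives \eqref{eq:tame}. For \eqref{eq:tame2}, we treat $f_s$ in the same way and use $Q^+(f_r,g)\lesssim\|f_r\|_*\|g\|_*$.

\subsection{Local solutions}

\begin{prop}\label{prop:local}
Let $f_0\ge0$ be continuous, with $\|f_0\|_{L^\infty_q}<\infty$ for all $q$. There is a unique maximal solution, on an interval $[0,T^*)$. If $T^*<\infty$, then $\|f(t)\|_{L^\infty_{256}}$ is unbounded. If $f_0\not\equiv0$, then $f>0$ for $t>0$. If \eqref{eq:datum} holds, then $f(t)\le A_0e^{-c_0\jv^2/2}$ for small $t$.
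\end{prop}

\begin{proof}
\emph{Approximation.} Let $\chi_n(v)\in[0,1]$ be continuous, compactly supported and equal to $1$ on $B_n$. The map
\[
f\mapsto\chi_n\,a(\|f\|_{L^1_v})\big(Q^+(|f|,|f|)-fL|f|\big)
\]
is Lipschitz on bounded sets of continuous functions in $L^\infty_q$, for $q\ge5$. The equation with this right-hand side has a local solution $f_n$. Using the loss term as an integrating factor, we see that $f_n\ge0$. By \eqref{eq:tame}, we also get for $q\ge256$
\[
\sup_{s\le t}\|f_n(s)\|_{L^\infty_q}\le2\|f_0\|_{L^\infty_q}+C_q\int_0^t\|f_n\|_{L^\infty_5}\|f_n\|_{L^\infty_q}\,ds .
\]
So all these norms are bounded uniformly in $n$, on an interval which depends only on $\|f_0\|_{L^\infty_{256}}$. On this interval, $f_n$ solves \eqref{eq:B} up to an error which tends to $0$ in every $L^\infty_q$.

\emph{Stability.} Let $f,\tilde f\ge0$ be bounded in every $L^\infty_q$, and set $g=f-\tilde f$, $\Sigma=f+\tilde f$. The difference of their collision terms is
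\[
a(\rho)\big[Q^+(\Sigma,g)-\tfrac12gL\Sigma\big]-\tfrac12a(\rho)\Sigma Lg+\big(a(\rho)-a(\tilde\rho)\big)Q(\tilde f,\tilde f).
\]
The last two terms are $O(\|g\|_{L^\infty_q})$ in $L^\infty_q$. Suppose that $f$ and $\tilde f$ have the same datum and solve \eqref{eq:B} up to errors of size $\delta$ in $L^\infty_q$. The integrating factor $\frac12a(\rho)L\Sigma$ and \eqref{eq:tame2} give
\[
\sup_{s\le t}\|g(s)\|_{L^\infty_q}\le C\int_0^t\big(\|g\|_{L^\infty_q}+\delta\big)\,ds .
\]
This proves the convergence of $f_n$, uniqueness and the continuation criterion.

\emph{Maxwellian bound.} Let $M=A_0e^{-(c_0-Kt)\jv^2}$. For $K$ large and $t\le c_0/2K$, we have $\partial_tM\ge\Lambda M\,LM=\Lambda Q^+(M,M)$. Thus $(f_n-M)_+$ is bounded by the integral of $\Lambda\chi_nQ^+((f_n-M)_+,f_n+M)$ along lines. It vanishes by Gronwall's lemma.

\emph{Positivity.} We use the classical spreading argument \cite{Car,PW}. Suppose that $f>0$ on $O\times B(v_0,r)$, with $O$ open in $(0,T^*)\times\T^3$. Then $Q^+(f,f)>0$ on $O\times B(v_0,\sqrt2\,r)$, and hence $f>0$ there. By induction, $f(t,x,\cdot)>0$ everywhere as soon as $t>0$ and $\rho(t,x)>0$. Such points $(t,x)$ exist for arbitrarily small $t$. Since positivity propagates forward along lines, $\rho>0$ at all later points.
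\end{proof}

\subsection{The basic identities}
From now on $f$ is the maximal solution of Theorem~\ref{th:main}. By Proposition~\ref{prop:local}, after a small shift in time we may assume that $f_0>0$. We set
\[
\nu=a(\rho)Lf,\qquad G=a(\rho)Q^+(f,f).
\]
Given $(t,x,v)$, let
\[
E(s)=\exp\Big(-\int_0^s\nu(t-s',x-s'v,v)\,ds'\Big),\qquad 0\le s\le t .
\]
With $G$ and $\nu$ evaluated at $(t-s,x-sv,v)$, we have for $0\le\tau\le t$
\begin{equation}\label{eq:duhamel}
f(t,x,v)=E(\tau)f(t-\tau,x-\tau v,v)+\int_0^\tau G\,E\,ds,\qquad\int_\tau^t\nu E\,ds\le E(\tau)\le1 .
\end{equation}
For $\psi\ge0$ on $\T^3$ and any ball $B$ of radius $r$, a change of variables gives
\begin{equation}\label{eq:disp}
\int_B\psi(x-sv)\,dv\lesssim(s^{-3}+r^3)\,\|\psi\|_{L^1(\T^3)} .
\end{equation}

The identities \eqref{eq:norm} hold at all times. So does the $H$ theorem. Indeed, in the equation for $f\log f$ every term is integrable except possibly $G\,(\log f)_-$, which has a sign and is therefore integrable too. Consequently
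\begin{equation}\label{eq:H}
\sup_{t<T^*}\int f|\log f|\,dx\,dv+\int_0^{T^*}\!\!\int_{\T^3}a(\rho)D(f)\,dx\,dt\lesssim1,
\end{equation}
where, with the usual abbreviations,
\[
D(f)=\int|v-v_*|\,(f'f_*'-ff_*)\log\frac{f'f_*'}{ff_*}\,d\sigma\,dv_*\,dv .
\]
For $X,Y>0$ and $0<\delta\le1$, one has $|X-Y|\le\delta Y+\frac2\delta(X-Y)\log\frac XY$. Hence, for any weight $0\le\psi\le1$,
\begin{equation}\label{eq:Qsmall}
\int\psi\,|Q(f,f)|\,dv\le\delta\int\psi fLf\,dv+\delta^{-1}D(f).
\end{equation}

Finally, for $R\ge2$ we write
\begin{equation}\label{eq:flat}
f^\flat=\min\{f,R\}\,\one_{B_R},\qquad f^\sharp=f-f^\flat,\qquad m(R)=\sup_{t<T^*}\|f^\sharp(t)\|_{L^1_{x,v}}\le1 .
\end{equation}
By \eqref{eq:H} and the conservation of energy, $m(R)\to0$ as $R\to\infty$.

\section{The Morrey estimate}

\subsection{Damping on average}
No pointwise lower bound on $\nu$ is available yet. The next lemma replaces it.

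\begin{lem}\label{lem:average}
Let $B$ be a ball of radius $\ell$, and let $\max\{2,1/\ell\}\le T\le t<T^*$. Then, for every $x$,
\[
\fint_BE(T)\,dv\lesssim T^{-1/6}.
\]
\end{lem}

\begin{proof}
Fix $R_0$ with $m(R_0)\le1/2$. Set $\varphi=\one_{B_{R_0}}f/(1+f)$ and $\rho_\varphi=\int\varphi\,dv$. The total mass of $\varphi$ is at least $2c$ at every time, for some $c>0$. Let $I=[t-T,t-T/2]$. We have
\[
(\partial_t+v\cdot\nabla_x)\varphi=\one_{B_{R_0}}(1+f)^{-2}a(\rho)Q(f,f).
\]
By \eqref{eq:H} and \eqref{eq:Qsmall} with $\delta=T^{-1/2}$, the right-hand side has norm $\lesssim T^{1/2}$ in $L^1(I\times\T^3\times\R^3)$.

Let $\psi$ be a solution of free transport supported in $\{|v|\le R_0\}$. For $k\in\Z^3\setminus\{0\}$, Plancherel's formula in the direction of $k$ and the Cauchy--Schwarz inequality on $k^\perp$ give
\[
\int_\R\Big|\int e^{-2i\pi sk\cdot v}\,\hat\psi(0,k,v)\,dv\Big|^2ds\le\frac{\pi R_0^2}{|k|}\int|\hat\psi(0,k,v)|^2dv .
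\]
Thus the density of $\psi$ differs from its mean value by $O(\|\psi(0)\|_{L^2})$ in $L^2(\R\times\T^3)$.

We cut $I$ into about $T^{2/3}$ intervals of length about $T^{1/3}$. On each of them, we compare $\varphi$ with the free solution which has the same value at the left endpoint. This yields
\[
\int_I\int_{\T^3}(2c-\rho_\varphi)_+\,dx\,ds\lesssim T^{2/3}\,T^{1/6}+T^{1/3}\,T^{1/2}\lesssim T^{5/6}.
\]
Outside a set $Z\subset I\times\T^3$ of measure $\lesssim T^{5/6}$, we therefore have $\rho_\varphi\ge c$ and $\rho\le T^{1/6}$. Since $\varphi\le\min\{1,f\}$, at such points $Lf\gtrsim1$, and $\nu\gtrsim T^{-1/9}$ for all $v$.

By \eqref{eq:disp} and $\ell T\ge1$, the time spent in $Z$ by the line $(t-s,x-sv)$ has average $\lesssim T^{5/6}$ over $v\in B$. It exceeds $T/4$ only for a fraction $\lesssim T^{-1/6}$ of $B$. For the other velocities, $E(T)\le\exp(-c'T^{8/9})$.
\end{proof}

\subsection{Proof of Theorem \ref{th:morrey}}
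Fix $T'<T^*$. Let $N$ be the best constant in the inequality of the theorem for $t\le T'$. It is finite because $f$ is bounded in $L^\infty_v\cap L^p_v$ on $[0,T']\times\T^3$ and $\alpha<3/p$. We may assume $N\ge16$. We set $A_r=Nr^{-\alpha}$, and use the splitting \eqref{eq:flat} with $R$ to be chosen. We write $m=m(R)$.

\smallskip
\emph{Step 1. Decomposition of the gain term.}
Lemma~\ref{lem:gain}\,(i) gives $Q^+(f,f)\lesssim\|f^\flat\|_*^2+\|f^\sharp\|_*^2$. By Lemma~\ref{lem:gain}\,(ii), the term $\|f^\flat\|_*^2$ is bounded by a multiple of $R\,Lf(v)$, and also by a multiple of $R\,Lf^\flat(0)\le R^2\|f^\flat\|_{L^1_v}$. Using the second bound for $|v|\ge2R$, we get
\[
\|f^\flat\|_*^2\lesssim R^2\jv^{-1}Lf(v).
\]

For $r\in2^\Z$, let $S_r=\{z:r/2<|z-v|\le r\}$, and define the following functions of $(t,x,v)$:
\[
\rho_r=\int_{S_r}f^\sharp\,dz,\qquad\eta_r=\frac{\rho_r}{A_rr^3},\qquad\nu_r=a(\rho)\,r\rho_r .
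\]
By the definition of $N$ and by \eqref{eq:a},
\begin{equation}\label{eq:nur}
\eta_r\lesssim1,\qquad\sum_r\nu_r\le2\nu,\qquad\nu_r\le\Lambda r\rho_r^{1/3}=\Lambda A_r^{1/3}r^2\eta_r^{1/3}.
\end{equation}
Lemma~\ref{lem:gain}\,(iii) gives $\|f^\sharp\one_{S_r}\|_*\lesssim A_rr^2\eta_r^\beta$. Let $X=\sup_rA_rr^2\eta_r^{5/8}$. The sequence $A_rr^2$ is geometric and $8\beta/5>1$, so
\[
\|f^\sharp\|_*\lesssim\sum_rA_rr^2\min\Big\{1,\Big(\frac X{A_rr^2}\Big)^{8\beta/5}\Big\}\lesssim X .
\]
Since $X^2\le\sum_rA_r\eta_r^{1/4}\,r\rho_r$, we obtain
\begin{equation}\label{eq:Gdecomp}
G\lesssim R^2\jv^{-1}\nu+\sum_rA_r\eta_r^{1/4}\nu_r .
\end{equation}

Fix $t\le T'$, $x\in\T^3$, a ball $B$ of radius $\ell$, and a number $K\ge1$. Set
\[
T=\max\big\{\ell^{-1},\,N^{1/4},\,(N\ell)^{1/4}\big\}.
\]
By \eqref{eq:duhamel} with $\tau=t$ and \eqref{eq:Gdecomp}, for $v\in B$,
\begin{equation}\label{eq:three}
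f(t,x,v)\lesssim R^2\jv^{-1}+\int_0^t\sum_rA_r\eta_r^{1/4}\nu_rE\,ds=R^2\jv^{-1}+I_1+I_2+I_3 .
\end{equation}
Here $I_1$ collects the terms with $s\le T$ and $r>K\ell$, $I_2$ those with $s\le T$ and $r\le K\ell$, and $I_3$ those with $s>T$. By \eqref{eq:duhamel} and \eqref{eq:nur},
\begin{equation}\label{eq:I1}
I_1\lesssim K^{-\alpha}A_\ell .
\end{equation}

\smallskip
\emph{Step 2. Small relative speeds.}
The measure $\sum_r\nu_rE\,ds$ has mass at most $2$. Jensen's inequality and \eqref{eq:nur} give
\[
I_2^p\lesssim\sum_{r\le K\ell}\int_0^{\min\{t,T\}}A_r^p\eta_r^{p/4}\nu_r\,ds\lesssim\sum_{r\le K\ell}A_r^{p+1/3}r^2\int_0^{\min\{t,T\}}\eta_r\,ds .
\]
By Fubini's theorem and \eqref{eq:disp},
\[
\int_{\R^3}\rho_r(t-s,x-sv,v)\,dv\le\int_{\R^3}\int_{|v-z|\le r}f^\sharp(t-s,x-sv,z)\,dv\,dz\lesssim m\,(s^{-3}+r^3).
\]
Therefore
\[
\fint_B\eta_r\,dv\lesssim\min\Big\{1,\frac m{A_r(r\ell s)^3}\Big\}+\min\Big\{1,\frac m{A_r\ell^3}\Big\}.
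\]
Integrating in $s$, we find
\begin{equation}\label{eq:I2a}
\fint_BI_2^p\,dv\lesssim\sum_{r\le K\ell}A_r^p\Big(m^{1/3}\,\frac r\ell+TA_r^{1/3}r^2\min\Big\{1,\frac m{A_r\ell^3}\Big\}\Big).
\end{equation}
The first term in the bracket does not contain $N$. This is where the exponent $2/3$ is used.

If $T=1/\ell$, the bound $\min\{1,y\}\le y^{1/3}$ shows that the second term is at most $m^{1/3}(r/\ell)^2$. Otherwise, it is at most $K(r/\ell)^2\,TA_\ell^{-2/3}\ell^{-1}$, and
\[
TA_\ell^{-2/3}\ell^{-1}\le
\begin{cases}
T^2N^{-2/3}=N^{-1/6}&\text{if }\ell\le1,\\
N^{-5/12}\,\ell^{2\alpha/3-3/4}\le N^{-1/6}&\text{if }\ell\ge1 .
\end{cases}
\]
Since $A_r^p=A_\ell^p(r/\ell)^{-\alpha p}$ with $\alpha p<1$, the sum in \eqref{eq:I2a} converges, and
\begin{equation}\label{eq:I2}
\fint_BI_2^p\,dv\lesssim_KA_\ell^p\,\big(m^{1/3}+N^{-1/6}\big).
\end{equation}

\smallskip
\emph{Step 3. The distant past.}
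Let $T_k=2^kT\le t$. By \eqref{eq:nur} and $N\le T_k^4$,
\[
\sum_{r>T_k^{-2}}A_r\nu_r\lesssim NT_k^{2\alpha}\,\nu,\qquad\sum_{r\le T_k^{-2}}A_r\nu_r\lesssim N^{4/3}\,T_k^{-4+8\alpha/3}\le NT_k^{-1}.
\]
So the times $s\in[T_k,2T_k]$ contribute $\lesssim NT_k^{2\alpha}E(T_k)$ to $I_3$. Since $E\le1$, Lemma~\ref{lem:average} gives $(\fint_BE(T_k)^p)^{1/p}\lesssim T_k^{-12\alpha}$. We sum over $k$ and use $\ell\le T^4$ and $N\le T^4$:
\begin{equation}\label{eq:I3}
\Big(\fint_BI_3^p\,dv\Big)^{1/p}\lesssim NT^{-10\alpha}\le N^{-\alpha}A_\ell .
\end{equation}

\smallskip
\emph{Step 4. Conclusion.}
We have $\ell^\alpha(\fint_B\jv^{-p})^{1/p}\lesssim\ell^\alpha\min\{1,\ell^{-3/p}\}\le1$. Insert \eqref{eq:I1}, \eqref{eq:I2} and \eqref{eq:I3} in \eqref{eq:three}, and take the supremum over $t$, $x$ and $B$:
\[
N\le CR^2+N\Big(CK^{-\alpha}+C_K\big(m(R)^{1/3}+N^{-1/6}\big)^{1/p}+CN^{-\alpha}\Big).
\]
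Choose first $K$ and then $R$ large. The bracket is then at most $1/2$ as soon as $N$ exceeds a constant. This bounds $N$ independently of $T'$. \qed

\subsection{Limit states and a lower bound}
With Theorem~\ref{th:morrey} at hand, the compactness argument of \cite{Des,Lio} applies. At this stage it does not exclude a loss of energy at large velocities, so the temperature of the limit is left undetermined.

\begin{lem}\label{lem:limit}
Assume $T^*=\infty$. Let $t_n\to\infty$ and $f_n(t)=f(t_n+t)$. There are a subsequence and $\theta\in(0,1]$ such that, for almost every $(t,x)\in\R\times\T^3$,
\[
\rho(t_n+t,x)\to1\qquad\text{and}\qquad f_n(t,x,\cdot)\rightharpoonup\mu_\theta\ \text{ in }L^p_{\rm loc}(\R^3).
\]
\end{lem}

\begin{proof}
Up to a subsequence, $f_n\rightharpoonup g$ in $L^p_{\rm loc}$. By Theorem~\ref{th:morrey}, $f_nLf_n$ is bounded in $L^1_{\rm loc}$. So \eqref{eq:H} and \eqref{eq:Qsmall} show that $(\partial_t+v\cdot\nabla_x)f_n\to0$ in $L^1_{\rm loc}$. Thus $g$ solves the free transport equation. It has mass $1$, momentum $0$, and $\int|v|^2g\,dx\,dv=3\theta$ with $\theta\in(0,1]$.

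By the averaging lemma \cite{GLPS}, $\int f_n\psi\,dv\to\int g\psi\,dv$ in $L^1_{\rm loc}$ for every $\psi\in C_c^\infty(\R^3)$. The energy bound extends this to $\psi=1$. We extract a further subsequence and use Theorem~\ref{th:morrey} and \eqref{eq:H}. For almost every $(t,x)$, the densities then converge, $f_n(t,x,\cdot)\rightharpoonup g(t,x,\cdot)$ in $L^p_{\rm loc}$, and $D(f_n)\to0$. The functional $D$ is convex and lower semicontinuous in $f\otimes f$, so $D(g)=0$. Hence $g(t,x,\cdot)$ is a Maxwellian or zero \cite{CIP}.

Since $g(t,x,v)=g(0,x-tv,v)$, the moments $\int g\,(1,v,|v|^2)\,dv$ tend to $(1,0,3\theta)$ in $L^1(\T^3)$ as $t\to\infty$. This follows from the Riemann--Lebesgue lemma when $g(0)$ is a trigonometric polynomial in $x$, and by density in general. As $g$ is a local Maxwellian, $g(t)\to\mu_\theta$ in $L^1_{x,v}$ along a sequence of times. But $\|g(t)-\mu_\theta\|_{L^1}$ is constant, so $g=\mu_\theta$.
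\end{proof}

\begin{lem}\label{lem:lower}
For every $U\ge1$ there are $T_U,c_U>0$ such that, for all $t<T^*$ and all $x$, the inequality
\[
f(t,x,w)\ge c_U\exp\Big(-\int_0^{\min\{t,T_U\}}\nu(t-s,x-sw,w)\,ds\Big)
\]
holds for all $w$ in a subset of $B_U$ of measure at least $\frac34|B_U|$.
\end{lem}

\begin{proof}
For $t\le T_U$, this follows from \eqref{eq:duhamel}, because $f_0$ is positive and continuous. If $T^*<\infty$ we take $T_U=T^*$, and the proof is complete.

Let $T^*=\infty$. By \eqref{eq:duhamel}, it suffices to find $c>0$ such that, for all large $t$ and all $x$,
\[
\int_1^2G(t-s,x-sw,w)\,ds\ge c\quad\text{on three quarters of }B_U .
\]
Suppose that this fails at points $(t_n,x_n)$, with $t_n\to\infty$ and $c=1/n$. We apply Lemma~\ref{lem:limit}, and then Lemma~\ref{lem:gain}\,(iv) to $f_n\one_{B_{2U}}$. This gives $c'>0$ such that the set
\[
Z_n=\Big\{(s,y)\in[1,2]\times\T^3:\ \inf_{w\in B_U}G(t_n-s,y,w)<c'\Big\}
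\]
has measure tending to $0$ along a subsequence. By \eqref{eq:disp}, the set of $w\in B_U$ for which $(s,x_n-sw)$ spends more than half of the time in $Z_n$ also has measure tending to $0$. For the other $w$, the integral is at least $c'/2$, a contradiction.
\end{proof}

\section{The large velocities}

\subsection{The barrier}
Let $W$ be a large parameter, and set
\[
\Gamma=W^\eps,\qquad q=\log_2\Gamma,\qquad b(v)=W^3\Big(\frac W{|v|}\Big)^q,\qquad F=\frac fb\quad\text{for }|v|\ge W/2 .
\]
In this section, implicit constants do not depend on $W$, and $W$ is always taken large enough. Note that $2^q=\Gamma$ and $W^{1/30}\ge\Gamma^{33}$. By \eqref{eq:datum},
\begin{equation}\label{eq:F0}
F\le W^{-1}\quad\text{at }t=0 .
\end{equation}

\begin{prop}\label{prop:barrier}
There is $W_0$ with the following property. If $W\ge W_0$, $T<T^*$ and $F\le1$ on $[0,T]$, then $F\le1/2$ on $[0,T]$.
\end{prop}

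Until the end of its proof, we assume $F\le1$, and all times are in $[0,T]$. Let $\kappa=2^{10/\eps}$, so that $\kappa^q=W^{10}$. For $|z|\ge\kappa W$ we have $f\le W^{-7}(\kappa W/|z|)^q$, and therefore
\begin{equation}\label{eq:far}
\int_{|z|\ge\kappa W}|z|\,f\,dz\lesssim W^{-3}.
\end{equation}
Theorem~\ref{th:morrey}, applied to $B_{\kappa W}$, then gives $\rho\lesssim W^3$ and $\|f\|_{L^p_v}\lesssim W^{3/p}$. We have $3(1-\beta)/p=\eps$. So Lemma~\ref{lem:gain}\,(iii) and \eqref{eq:a} give, for every $0\le g\le f$,
\begin{equation}\label{eq:star}
\|g\|_*\lesssim\Gamma\|g\|_{L^1_v}^\beta\lesssim W^2,\qquad a(\rho)\|g\|_*\lesssim\Gamma,\qquad\text{and hence}\qquad G\lesssim\Gamma W^2 .
\end{equation}

\subsection{Damping along fast lines}

\begin{lem}\label{lem:fastline}
There is $U$, independent of $W$ and $T$, with the following property. Let $V=|v|\ge W/2$, let $x\in\T^3$, and let $I\subset[0,T]$ be an interval of length $1/V$. Then
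\begin{equation}\label{eq:good}
\int_{B_U}f(t,x+tv,w)\,dw\ge\Gamma^{-1}
\end{equation}
for at least one third of the times $t\in I$.
\end{lem}

\begin{proof}
We estimate the mean value of the exponent in Lemma~\ref{lem:lower},
\[
\Delta=\fint_I\fint_{B_U}\int_0^{\min\{t,T_U\}}\nu(t-s,x+tv-sw,w)\,ds\,dw\,dt .
\]
Let $j=a(\rho)\int|z|f\,dz$ and $e=\int|z|^2f\,dz$. For $|w|\le U$, Theorem~\ref{th:morrey} gives $\nu\le C_U+2j$. By H\"older's inequality, \eqref{eq:a} and \eqref{eq:far},
\[
j\lesssim e^{1/2},\qquad j\lesssim1+(We)^{1/3},\qquad j\lesssim W^2 .
\]
Recall that $\int e\,dx=3$. The range $s\le W^{-2}$ contributes at most $C_U$ to $\Delta$. By \eqref{eq:disp}, so does the range $s\ge1/U$. We cover the remaining range by $O(\log W)$ intervals $[\tau,2\tau]$ with $\tau\le1/U$.

Fix such an interval and put $t'=t-s$. This variable ranges over an interval of length at most $\tau+1/V$, and the position is $x+t'v+s(v-w)$. The contribution of $j$ is
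\[
\Delta_\tau=V\int dt'\int_{\T^3}j(t',y)\,k_{t'}(y)\,dy .
\]
Here $k_{t'}$ is the density of the image of $ds\,dw/|B_U|$ by this position, with $s\in[\tau,2\tau]\cap(I-t')$. We claim that
\[
\|k_{t'}\|_{L^1}\le\min\{\tau,1/V\},\qquad\|k_{t'}\|_{L^\infty}\lesssim\frac1{V(U\tau)^2}.
\]
The first bound is clear. For the second, we first work in $\R^3$. For fixed $s$, the image of $dw/|B_U|$ has density $\lesssim(U\tau)^{-3}$, and is supported within $2U\tau$ of $x+t'v+sv$. A given point lies in this support for a set of $s$ of length at most $4U\tau/V$. Finally, the whole image has diameter at most $5$, so projecting on $\T^3$ only costs a constant factor.

If $\tau\ge1/V$, we use $j\lesssim e^{1/2}$ and the Cauchy--Schwarz inequality:
\[
\Delta_\tau\lesssim V\tau\cdot V^{-1/2}\cdot\big(V(U\tau)^2\big)^{-1/2}=U^{-1}.
\]
If $\tau\le1/V$, we use $j\lesssim1+(We)^{1/3}$ and H\"older's inequality:
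\[
\Delta_\tau\lesssim\tau+W^{1/3}\tau^{2/3}\big(V(U\tau)^2\big)^{-1/3}\lesssim U^{-2/3}.
\]
Thus $\Delta\le C_U+C_1U^{-2/3}\log W$, where $C_1$ depends neither on $U$ nor on $W$. We fix $U$ so that $4C_1U^{-2/3}\le\eps/2$.

The exponent exceeds $4\Delta$ on at most one quarter of $I\times B_U$. By Lemma~\ref{lem:lower}, $f(t,x+tv,w)\gtrsim\Gamma^{-1/2}$ on at least one half of $I\times B_U$. So, for at least one third of the times $t$, this bound holds on at least one quarter of $B_U$. This implies \eqref{eq:good}.
\end{proof}

At a time where \eqref{eq:good} holds, $Lf(v)\gtrsim W/\Gamma$. The factor $a(\rho)$ may be small there, but only if $\rho$ is large. In that case, Theorem~\ref{th:morrey} shows that a ball of radius $c\rho^{1/3}$ carries at most half of the mass, so that $Lf(v)\gtrsim\rho^{4/3}$. Taking the geometric mean of the two lower bounds, we get $\nu\gtrsim(W/\Gamma)^{1/2}$ in all cases. We set
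\[
\tau_1=\Gamma^2W^{-1},\qquad\tau_2=\Gamma W^{-1/2}.
\]
For $|v|\ge W/2$ and $t\ge\tau_2$, we have shown that $E(\tau_2)\le\exp(-c\Gamma^{1/2})\le W^{-1}$. By \eqref{eq:duhamel} and \eqref{eq:F0}, the inequality
\begin{equation}\label{eq:window}
F(t,x,v)\le W^{-1}+\frac1{b(v)}\int_0^{\min\{t,\tau\}}G\,E\,ds
\end{equation}
holds with $\tau=\tau_2$ for all $|v|\ge W/2$. In particular, by \eqref{eq:star},
\begin{equation}\label{eq:lowshell}
F\lesssim W^{-1}\quad\text{for }W/2\le|v|\le W .
\end{equation}

\subsection{The exceptional velocities}
We now single out the lines which meet many fast particles. Define
\[
\varrho(t,x)=\Big(\int_{|z|>W/\sqrt q}f\,dz\Big)^{1/3},\qquad J_\tau(t,x,v)=\int_0^{\min\{t,\tau\}}\varrho(t-s,x-sv)\,ds .
\]
We have $a(\rho)\varrho^3\le\Lambda\varrho$ and $\varrho\lesssim W$. By the conservation of energy, $\int\varrho^3dx\le3q/W^2\le\Gamma/W^2$.

Let $\tau\in[1/W,1]$. The times $s\le W^{-3}$ contribute $O(W^{-2})$ to $J_\tau$. By \eqref{eq:disp} and Minkowski's inequality, the norm of the rest in $L^3(B_{\Gamma W})$ is
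\[
\lesssim(\Gamma/W^2)^{1/3}\int_{W^{-3}}^\tau\big(s^{-1}+\Gamma W\big)\,ds\lesssim(\Gamma^4W)^{1/3}\,\tau .
\]
We introduce two sets of velocities, which depend on $(t,x)$:
\begin{align*}
\EE_1&=\big\{W\le|v|\le\Gamma W:\ J_{\tau_1}>\Gamma^{-5}W^{-1}\big\},\\
\EE_2&=\big\{W\le|v|\le\Gamma W:\ J_{\tau_2}>W^{-2/5}\big\}.
\end{align*}
By Chebyshev's inequality, uniformly in $(t,x)$,
\begin{equation}\label{eq:sizes}
|\EE_1|\lesssim\Gamma^{25}\,W,\qquad|\EE_2|\lesssim\Gamma^7\,W^{7/10}.
\end{equation}

\begin{lem}\label{lem:short}
If $W\le|v|\le\Gamma W$ and $v\notin\EE_1(t,x)$, then \eqref{eq:window} holds with $\tau=\tau_1$.
\end{lem}

\begin{proof}
By \eqref{eq:F0}, we may assume $t\ge\tau_1$. Along the line, \eqref{eq:good} holds for a set of $s\in[0,\tau_1]$ of measure at least $\tau_1/6$. The set where $\varrho>1$ has measure at most $J_{\tau_1}\le\tau_1/12$. At the remaining times, the mass $\rho'=\rho-\varrho^3$ of the velocities $|z|\le W/\sqrt q$ satisfies $\rho'\ge\Gamma^{-1}$ and $\rho\le\rho'+1$. There
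\[
\nu\gtrsim(2+\rho')^{-2/3}\rho'\,W\gtrsim W/\Gamma .
\]
Hence $E(\tau_1)\le e^{-c\Gamma}\le W^{-1}$.
\end{proof}

\begin{lem}\label{lem:exc}
Let $V=|v|\ge W$, and let $0\le g\le f$ be supported in $\{|z|\le V/2\}$. Then
\[
a(\rho)\,Q^+(g,\Gamma\one_{\EE_1})(v)\lesssim\omega:=\Gamma^{20}\big(W^{1/15}+W^{-1/30}\,\nu\big).
\]
Moreover $\int_0^{\min\{t,\tau_2\}}\omega E\,ds\lesssim\Gamma^{-3}$.
\end{lem}

\begin{proof}
Let $y=\|g\|_{L^1_v}$, so that $a(\rho)\,y\le2\nu/W$. With $y_0=W^{-9/10}$,
\[
y^\beta\le y_0^\beta+y_0^{\beta-1}y\le\Gamma\big(W^{-3/5}+W^{3/10}y\big).
\]
By Lemma~\ref{lem:gain}\,(i), \eqref{eq:star} and \eqref{eq:sizes}, the left-hand side in the statement is
\[
\lesssim a(\rho)\,\Gamma y^\beta\cdot\Gamma|\EE_1|^{2/3}\lesssim\Gamma^{20}\,W^{2/3}\big(W^{-3/5}+W^{-7/10}\nu\big)=\omega .
\]
The integral of $\omega E$ is at most $\Gamma^{21}W^{-13/30}+\Gamma^{20}W^{-1/30}$.
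\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:barrier}]
Let $Y\le1$ be the supremum of $F(t,x,v)$ over all $t\le T$, all $x$, and all $|v|\ge W/2$ with $v\notin\EE_1(t,x)$. If $V=|v|\ge W$, then
\begin{equation}\label{eq:Y}
f(y)\le Y\,b(y)+\Gamma\,b(v)\,\one_{\EE_1}(y)\quad\text{and}\quad b(y)\le\Gamma\,b(v)\qquad\text{for }|y|>V/2 .
\end{equation}

\emph{Step 1. We have $Y\lesssim\Gamma^{-3}$.}
Let $V\ge W$. We use the decomposition \eqref{eq:decomp}, together with \eqref{eq:Y} and Lemmas~\ref{lem:slow} and~\ref{lem:exc}:
\begin{equation}\label{eq:step1}
\frac G{b(v)}\lesssim\frac Yq\,\nu+\omega+\Gamma\,a(\rho)\,Lf_r(v).
\end{equation}
If $V>\Gamma W$, then $V/\sqrt q\ge\kappa W$. By \eqref{eq:decomp} and \eqref{eq:far}, the last term is $\lesssim\Gamma^2W^{-3}$, and we apply \eqref{eq:window} with $\tau=\tau_2$.

If $V\le\Gamma W$, then $Lf_r\lesssim\Gamma W\varrho^3+W^{-3}$. The last term of \eqref{eq:step1} is thus $\lesssim\Gamma^2W\varrho+\Gamma W^{-3}$. For $v\notin\EE_1$ we apply \eqref{eq:window} with $\tau=\tau_1$, as Lemma~\ref{lem:short} allows, and use $\Gamma^2WJ_{\tau_1}\le\Gamma^{-3}$.

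In both cases $F\lesssim Y/q+\Gamma^{-3}$. Together with \eqref{eq:lowshell}, this gives $Y\le CY/q+C\Gamma^{-3}$. The claim follows because $q\to\infty$ with $W$.

\smallskip
\emph{Step 2. We have $F\lesssim\Gamma^{-2}$ outside $\EE_2$.}
By Step~1, only the range $W\le V\le\Gamma W$ remains. Write $f=f_1+f_2$ with $f_1=f\one_{|z|\le V/2}$. By Lemma~\ref{lem:slow}\,(i), \eqref{eq:Y}, Lemma~\ref{lem:exc} and Lemma~\ref{lem:gain}\,(i),
\begin{equation}\label{eq:step2}
G\lesssim b(v)\big(\Gamma^{-2}\nu+\omega\big)+a(\rho)\|f_2\|_*^2 .
\end{equation}
We have $f_2\lesssim\Gamma^{-2}b(v)$ outside $\EE_1$, and $f_2\le\Gamma b(v)$ on $\EE_1$. Also $\|f_2\|_{L^1_v}\le\varrho^3$. The two bounds of Lemma~\ref{lem:gain}\,(ii) give
\[
a(\rho)\|f_2\|_*^2\lesssim b(v)\big(\Gamma^{-2}\nu+\Gamma|\EE_1|^{1/3}\varrho\big)\lesssim b(v)\big(\Gamma^{-2}\nu+\Gamma^{10}W^{1/3}\varrho\big).
\]
For $v\notin\EE_2$, \eqref{eq:window} with $\tau=\tau_2$ yields $F\lesssim\Gamma^{-2}+\Gamma^{10}W^{-1/15}\lesssim\Gamma^{-2}$.

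\smallskip
\emph{Step 3. We have $F\lesssim\Gamma^{-1}$ everywhere.}
Let again $W\le V\le\Gamma W$. By Step~2, $f_2\lesssim\Gamma^{-1}b(v)$ outside $\EE_2$. On $\EE_2$ we use the two bounds
\[
\|f_2\one_{\EE_2}\|_*\le\Gamma b(v)|\EE_2|^{2/3},\qquad a(\rho)\|f_2\one_{\EE_2}\|_*\lesssim\Gamma,
\]
the second of which is \eqref{eq:star}. With Lemma~\ref{lem:gain}\,(ii) and \eqref{eq:sizes}, we get
\[
a(\rho)\|f_2\|_*^2\lesssim b(v)\big(\Gamma^{-1}\nu+\Gamma^7W^{7/15}\big).
\]
By \eqref{eq:step2} and \eqref{eq:window} with $\tau=\tau_2$, we obtain $F\lesssim\Gamma^{-1}+\Gamma^8W^{-1/30}\lesssim\Gamma^{-1}$. Hence $F\le1/2$ for $W$ large.
\end{proof}

\subsection{Proof of Theorem \ref{th:bound}}
The function $t\mapsto\sup_{x,v}F$ is continuous, because $f$ is continuous and decays faster than $b$, locally uniformly in time. By \eqref{eq:F0} and Proposition~\ref{prop:barrier}, for every $W\ge W_0$,
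\begin{equation}\label{eq:tail}
f(t,x,v)\le W^3\,(W/|v|)^{\eps\log_2W}\qquad\text{for }t<T^*,\ |v|\ge W/2 .
\end{equation}
Taking $W=W_0$, we see from \eqref{eq:far} and \eqref{eq:star} that $\rho$, $G$ and $\nu/\jv$ are bounded on $[0,T^*)$. Lemma~\ref{lem:lower} then gives $f(t,x,\cdot)\gtrsim1$ on three quarters of $B_1$, for all $(t,x)$. Hence
\begin{equation}\label{eq:nu0}
\nu(t,x,v)\ge\nu_0>0 .
\end{equation}
By \eqref{eq:duhamel}, $f\le\sup f_0+\nu_0^{-1}\sup G$. The exponent in \eqref{eq:tail} is arbitrarily large, so all the norms $\|f(t)\|_{L^\infty_q}$ are bounded on $[0,T^*)$. Proposition~\ref{prop:local} shows that $T^*=\infty$. \qed

\section{The convergence to equilibrium}

\subsection{Uniform convergence}
We set $h=f-\mu$.

\begin{prop}\label{prop:conv}
For every $q$, $\|h(t)\|_{L^\infty_q}\to0$ as $t\to\infty$.
\end{prop}

\begin{proof}
We have
\begin{equation}\label{eq:h}
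(\partial_t+v\cdot\nabla_x+\nu)\,h=G-\nu\mu .
\end{equation}
Let $\Phi(t,x)=\sup_v|G-\nu\mu|$, which is bounded by Theorem~\ref{th:bound}. The same theorem shows that no energy is lost in Lemma~\ref{lem:limit}, so that $\theta=1$. It also shows that large velocities contribute uniformly little to $Q^+(f,f)$ and $Lf$. Since $Q^+(\mu,\mu)=\mu L\mu$, Lemma~\ref{lem:gain}\,(iv) gives $\Phi(t_n+t,x)\to0$ almost everywhere, along a subsequence of any sequence $t_n\to\infty$. Hence
\[
\int_t^{t+1}\|\Phi(s)\|_{L^1(\T^3)}\,ds\to0\qquad\text{as }t\to\infty .
\]

We integrate \eqref{eq:h} along lines and use \eqref{eq:nu0} and \eqref{eq:disp}. For $R\ge1$ and $0<\delta<1<T<t$,
\[
\sup_x\int_{B_R}|h(t,x,v)|\,dv\lesssim_Re^{-\nu_0T}+\delta+\delta^{-3}\int_{t-T}^t\|\Phi(s)\|_{L^1}\,ds .
\]
It follows that $\sup_x\|h(t,x,\cdot)\|_{L^1(\jv dv)}\to0$. By Lemma~\ref{lem:gain}\,(i) and (iii), $\Phi(t,\cdot)\to0$ uniformly. A second use of \eqref{eq:h} and \eqref{eq:nu0} gives $h(t)\to0$ uniformly. The weights are recovered by interpolation with Theorem~\ref{th:bound}.
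\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Global existence and uniqueness follow from Proposition~\ref{prop:local} and Theorem~\ref{th:bound}. For the rate, we argue as in \cite{Mou,Tri}, and compensate the loss of weight in the nonlinear term by interpolation. We have
\[
\partial_th+v\cdot\nabla_xh-a(1)\LL h=\mathcal N,\qquad\mathcal N:=\big(a(\rho)-a(1)\big)\LL h+a(\rho)\,Q(h,h).
\]
Both $h$ and $\mathcal N$ have zero total mass, momentum and energy. Lemmas~\ref{lem:gain}\,(i) and~\ref{lem:slow}\,(ii) give $Q^+(\langle\cdot\rangle^{-7},\langle\cdot\rangle^{-7})\lesssim\jv^{-6}$. Moreover, $a$ is Lipschitz on the range of $\rho$. So, by Theorem~\ref{th:bound},
\[
\|\mathcal N\|_{L^\infty_6}\lesssim\|h\|_{L^\infty_7}^2\le\|h\|_{L^\infty_6}^{3/2}\|h\|_{L^\infty_{10}}^{1/2}\lesssim\|h\|_{L^\infty_6}^{3/2}.
\]

Let $\delta>0$. By Proposition~\ref{prop:conv}, Duhamel's formula and Theorem~\ref{th:linear}, there is $t_0$ such that, for $t\ge t_0$,
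\[
\|h(t)\|_{L^\infty_6}\le Ce^{-\lambda_0(t-t_0)}+\delta\int_{t_0}^te^{-\lambda_0(t-s)}\|h(s)\|_{L^\infty_6}\,ds .
\]
Gronwall's lemma gives $\|h(t)\|_{L^\infty_6}\lesssim_\delta e^{-(\lambda_0-\delta)t}$. Finally, for $q\ge6$ and $0<\delta<1$,
\[
\|h\|_{L^\infty_q}\le\|h\|_{L^\infty_6}^{1-\delta}\,\|h\|_{L^\infty_{q/\delta}}^\delta,
\]
and the last factor is bounded by Theorem~\ref{th:bound}. Since $\delta$ is arbitrary, the theorem is proved. \qed

\end{document}
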